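\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title[Riesz sequences of dilated functions]{Riesz sequences of dilated
functions through a truncated Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antezana, Carando and Scotti described the functions $\varphi\in L^2(0,1)$
whose dilations $\{\varphi(nx)\}_n$ form a Riesz sequence, both on the infinite
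polytorus and through the boundary values of a Dirichlet series. We give a
short, self-contained proof of their theorem, with the optimal constants. It
rests on one explicit kernel on the real line, and uses no multiplier theorem,
no infinite dimensional holomorphy and no ergodic theorem. We also obtain their
description of the lower frame bound without unbounded operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\in L^2(0,1)$ be extended to an odd function of period $2$, and put
$\varphi_n(x)=\varphi(nx)$. Following Beurling and Bohr, the sine coefficients
of $\varphi$ can be read as the coefficients of a Dirichlet series $D$, or as
the Fourier coefficients of a function $f$ on the polytorus $\T^\infty$.
Hedenmalm, Lindqvist and Seip \cite{HLS} showed that $\{\varphi_n\}_n$ is a
Riesz basis exactly when $D$ and $1/D$ are multipliers of the Hardy space
$\Ha^2$, and that the multipliers form the space $\Ha^\infty$ of bounded
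Dirichlet series. The history of the problem, including earlier work of Kozlov,
is told in \cite{Nik}. Antezana, Carando and Scotti then removed completeness
from the picture. Their main result \cite[Theorem 4.4]{ACS} says that
$\{\varphi_n\}_n$ is a Riesz sequence exactly when $|f|$ is essentially bounded
above and away from zero, and it translates this into a condition on $D$ (see
Theorem~\ref{main} below).

The proof in \cite{ACS} relies on three substantial results. The first is the
multiplier theorem of \cite{HLS}. The second is the chain of isometries
$\Ha^\infty=H^\infty(B_{c_0})=H^\infty(\T^\infty)$, which involves Bohr's theorem
on uniform convergence and holomorphy in infinitely many variables (see
\cite{DGMS}). The third is the Fatou theorem of Saksman and Seip \cite{SS},
reached through the ergodic theorem for the Kronecker flow. These tools also
appear in recent work: the treatment of Riesz bases in \cite{ACFS} quotes the
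identification of $\Ha^\infty$ with an algebra on the infinite polydisk, and the
Fatou theorem of \cite{BK} uses the ergodic theorem.

In this note we prove the full theorem without quoting any of the three. The
main point is Lemma~\ref{kernel}: for $\sigma>0$, the operation that multiplies
the $n$th coefficient by $n^{-\sigma}$ and discards the terms with $n\ge N$ is
convolution with a kernel of norm $1+o(1)$. This convolution makes sense both on
vertical lines and on the polytorus. A single estimate for partial sums
therefore gives the convergence of $D$ and both inequalities between the norms
of $D$ and $f$. For the boundary values, Fubini's theorem takes the place of the
ergodic theorem.

The method has close relatives. Convolution on vertical lines is known as
Saksman's vertical convolution formula (see \cite[Theorem 2.4]{Bay} and
\cite{QQ}). Defant and Schoolmann \cite{DS} have already proved
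$\Ha^\infty=H^\infty(\T^\infty)$ by Fourier analysis on $\R$, and theirs is the
approach nearest to ours. Our kernel is essentially the Poisson kernel minus a
Perron kernel, and its logarithmic error is the one familiar from the
quantitative form of Bohr's theorem in \cite{BCQ}. The gain comes from merging
the two kernels: no separate convergence theorem, summation method or
compactness argument is then needed. Clearing denominators in Lemma~\ref{bounds}
is an idea taken from \cite{ACS}, and Fubini's theorem along the flow is a
standard device of the subject.

Section~\ref{prelim} fixes the notation and contains the kernel argument. The
proof of the main theorem is completed in Section~\ref{riesz}. In
Section~\ref{frames}, which is not needed for that proof, we deduce the other
characterization in \cite{ACS}, that of the two frame bounds.

\section{Preliminaries}\label{prelim}

The functions $e_n(x)=\sqrt2\sin(\pi nx)$ form an orthonormal basis of
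$L^2(0,1)$. Throughout the note we write
\[
\varphi=\sum_n a_ne_n,\qquad D(s)=\sum_n a_nn^{-s},\qquad
\C_\sigma=\{s\in\C:\re s>\sigma\}.
\]
Since $(a_n)\in\ell^2$, the series $D$ converges absolutely on $\C_{1/2}$. The
space $\Ha^\infty$ consists of the Dirichlet series that converge on $\C_0$ to a
bounded function, with the supremum norm. For any other series we set
$\|\cdot\|_{\Ha^\infty}=\infty$.

A \textbf{character} is a completely multiplicative map $\gamma:\N\to\T$. Listing
the values at the primes identifies the group $\Xi$ of characters with
$\T^\infty$, and we give it the Haar probability measure. The functions
$\gamma\mapsto\gamma(n)$ are the monomials of $\T^\infty$. They are orthonormal,
and we call their finite linear combinations \textbf{polynomials}. The closure
of the polynomials in $L^2(\Xi)$ is $H^2(\T^\infty)$, and its essentially bounded
elements form $H^\infty(\T^\infty)$. The \textbf{Bohr lift} of $D$ is
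\[
f(\gamma)=\sum_n a_n\gamma(n)\in H^2(\T^\infty),
\]
for which we always take a Borel representative. For $\gamma\in\Xi$ and $t\in\R$
we put
\[
\gamma_t(n)=\gamma(n)n^{-it},\qquad D^\gamma(s)=\sum_n a_n\gamma(n)n^{-s}.
\]

Besides basic analysis (Stone--Weierstrass, Fubini, Fourier inversion on $\R$),
we use three textbook facts.
\begin{itemize}
\item (Abel summation) A Dirichlet series whose partial sums are bounded at a
point $\sigma\in\R$ converges locally uniformly on $\C_\sigma$.
\item (Kronecker) The characters $n\mapsto n^{-it}$, $t\in\R$, are dense in $\Xi$.
\item (Fatou) If $F$ is bounded and holomorphic on $\C_0$, then
$\lim_{\sigma\to0^+}F(\sigma+it)$ exists for almost every $t\in\R$.
\end{itemize}

\subsection{A truncated Poisson kernel}

The Poisson kernel $\sigma/\pi(\sigma^2+t^2)$ has norm one in $L^1(\R)$, and its
integral against $n^{-it}$ is $n^{-\sigma}$. We show that a small perturbation
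removes all large $n$.

\begin{lemma}\label{kernel}
Fix $\sigma>0$. There are functions $K_N\in L^1(\R)$, $N\ge2$, such that
$\limsup_N\|K_N\|_1\le1$ and, for $n\in\N$,
\[
\int_\R K_N(t)\,n^{-it}\,dt=
\begin{cases} n^{-\sigma}&\text{if } n<N,\\ 0&\text{if } n\ge N.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $g(x)=e^{-\sigma|x|}$ for $x<\log N$ and $g(x)=0$ otherwise. The average
\[
\psi(x)=N\int_0^{1/N}g(x+y)\,dy
\]
is continuous and integrable, and $\psi(\log n)=0$ for $n\ge N$. For $n<N$ we have
$\log n+1/N\le\log N$, so $\psi(\log n)=c_Nn^{-\sigma}$, where
$c_N=N\int_0^{1/N}e^{-\sigma y}\,dy\to1$. Moreover,
\[
\widehat\psi(t):=\int_\R\psi(x)e^{itx}\,dx
=\Big(\frac{2\sigma}{\sigma^2+t^2}-\frac{N^{-\sigma+it}}{\sigma-it}\Big)
\cdot N\int_0^{1/N}e^{-ity}\,dy .
\]
The second factor has modulus at most $\min\{1,2N/|t|\}$. Splitting the integral
below at $|t|=1$ and $|t|=2N$, we get
\[
\|\widehat\psi\|_1\le2\pi+N^{-\sigma}\int_\R\frac{\min\{1,2N/|t|\}}{|\sigma-it|}\,dt
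\le2\pi+2N^{-\sigma}\Big(\frac1\sigma+\log(2N)+1\Big),
\]
which tends to $2\pi$. By Fourier inversion at $x=\log n$, the function
$K_N=\widehat\psi/(2\pi c_N)$ has the required properties.
\end{proof}

\subsection{The spaces $\Ha^\infty$ and $H^\infty(\T^\infty)$}

For $\sigma>0$ consider
\[
f_{\sigma,N}(\gamma)=\sum_{n<N}a_nn^{-\sigma}\gamma(n),\qquad
f_\sigma(\gamma)=\sum_{n}a_nn^{-\sigma}\gamma(n).
\]
By orthonormality, $f_{\sigma,N}\to f_\sigma$ as $N\to\infty$ and $f_\sigma\to f$ as
$\sigma\to0^+$, both in $L^2(\Xi)$. The kernel $K_N$ produces the polynomial
$f_{\sigma,N}$ from $f$ and from $D$ alike, and this gives the classical equality
of their norms.

\begin{proposition}\label{norms}
For every $\gamma\in\Xi$ we have
$\|D^\gamma\|_{\Ha^\infty}\le\|D\|_{\Ha^\infty}=\|f\|_\infty$, where infinite values
are allowed.
\end{proposition}

\begin{proof}
Let $M=\min\{\|f\|_\infty,\|D\|_{\Ha^\infty}\}$, which we may assume finite. Since
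$D$ is one of the series $D^\gamma$, it suffices to bound $f$ and every
$D^\gamma$ by $M$. We claim that, for all $\sigma>0$ and $N\ge2$,
\begin{equation}\label{key}
|f_{\sigma,N}|\le M\|K_N\|_1\qquad\text{on }\Xi .
\end{equation}
By continuity, it is enough to check this on a dense set.

If $M=\|f\|_\infty$, take $|f|\le M$ everywhere and use the identity
\[
f_{\sigma,N}(\gamma)=\int_\R K_N(t)f(\gamma_t)\,dt\qquad\text{for almost every }\gamma .
\]
For a monomial this identity is Lemma~\ref{kernel}. It extends to all of
$H^2(\T^\infty)$ because both sides are linear and $L^2$-continuous in $f$, by
Minkowski's inequality and the invariance of Haar measure. So \eqref{key} holds
on a set of full measure, and such a set is dense.

If $M=\|D\|_{\Ha^\infty}$, use instead
\[
\sum_{n<N}a_nn^{-\sigma-s}=\int_\R K_N(t)D(s+it)\,dt\qquad\text{for }s\in\C_0 .
\]
On $\C_{1/2}$ this follows by termwise integration. It extends to $\C_0$ because,
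$D$ being bounded, both sides are holomorphic there. Letting $s\to i\tau$, with
$\tau\in\R$, gives \eqref{key} at the characters $n\mapsto n^{-i\tau}$. These are
dense by Kronecker's theorem, and the claim is proved.

Bounds on the modulus pass to $L^2$ limits. So letting $N\to\infty$ and then
$\sigma\to0^+$ in \eqref{key} gives $\|f\|_\infty\le M$. Next, the partial sums of
$D^\gamma$ at $\sigma+it$ are the numbers $f_{\sigma,N}(\gamma_t)$. By \eqref{key}
they are bounded for each $\sigma>0$, so $D^\gamma$ converges on $\C_0$ by Abel
summation. Letting $N\to\infty$ in \eqref{key} now gives
$|D^\gamma(\sigma+it)|\le M$.
\end{proof}

\begin{remark}
The space $\Ha^\infty$ is sometimes defined by asking only for a bounded
holomorphic extension to $\C_0$. The second case of the proof uses no more than
that, so our results hold under either definition.
\end{remark}

\section{Riesz sequences}\label{riesz}

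\begin{definition}
The system $\{\varphi_n\}_n$ is a \textbf{Riesz sequence} if there are $A,B>0$
such that all finite sequences of scalars $(b_n)$ satisfy
\begin{equation}\label{rieszineq}
A\Big(\sum|b_n|^2\Big)^{1/2}\le\Big\|\sum b_n\varphi_n\Big\|_{L^2}
\le B\Big(\sum|b_n|^2\Big)^{1/2}.
\end{equation}
\end{definition}

Let $U:L^2(0,1)\to H^2(\T^\infty)$ be the unitary map that sends $e_n$ to the
monomial $\gamma(n)$. Dilation by $n$ is an isometry of $L^2(0,1)$ taking $e_k$ to
$e_{kn}$, so $U\varphi_n=\gamma(n)f$. Hence, for a polynomial
$P(\gamma)=\sum b_n\gamma(n)$,
\begin{equation}\label{transfer}
U\Big(\sum b_n\varphi_n\Big)=fP\qquad\text{and}\qquad\sum|b_n|^2=\|P\|_2^2 .
\end{equation}
This lets us treat the two inequalities in \eqref{rieszineq} at once.

\begin{lemma}\label{bounds}
The first inequality in \eqref{rieszineq} holds for all finite sequences if and
only if $|f|\ge A$ almost everywhere. The second one holds for all finite
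sequences if and only if $|f|\le B$ almost everywhere.
\end{lemma}

\begin{proof}
Let $u\in L^1(\Xi)$ be $|f|^2-A^2$ in the first case and $B^2-|f|^2$ in the second.
By \eqref{transfer}, the inequality says that $\int u|P|^2\ge0$ for every
polynomial $P$. This is clear if $u\ge0$.

For the converse, taking common denominators shows that the quotients
$P(\gamma)/\gamma(m)$, with $P$ a polynomial and $m\in\N$, form an algebra closed
under conjugation. It contains the constants and separates points, so it is
uniformly dense in $C(\Xi)$. As $|\gamma(m)|=1$, we get $\int u|g|^2\ge0$ for every
$g\in C(\Xi)$. Thus $u\,d\gamma$ is a positive measure, that is, $u\ge0$ almost
everywhere.
\end{proof}

\subsection{Boundary values and Fubini's theorem}

We write
\[
D^\gamma(it)=\lim_{\sigma\to0^+}D^\gamma(\sigma+it)
=\lim_{\sigma\to0^+}D^{\gamma_t}(\sigma)
\]
whenever the limit exists. If $Z\subset\Xi$ is a Borel set, then
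\begin{equation}\label{null}
Z\text{ is null in }\Xi\iff\{(\gamma,t):\gamma_t\in Z\}\text{ is null in }\Xi\times\R .
\end{equation}
This is Fubini's theorem, since for each fixed $t$ the section of the second set
is a translate of $Z$. It is all we need to recover the following form of
\cite[Theorem 2]{SS}.

\begin{lemma}\label{boundary}
If $D\in\Ha^\infty$, then $D^\gamma(it)=f(\gamma_t)$ for almost every
$(\gamma,t)\in\Xi\times\R$.
\end{lemma}

\begin{proof}
By Proposition~\ref{norms}, every $D^\gamma$ belongs to $\Ha^\infty$. Let $Z$ be the
set of $\gamma$ for which $D^\gamma(\sigma)$ has no limit as $\sigma\to0^+$. It is a
Borel set, because $D^\gamma(\sigma)$ is Borel in $\gamma$ and continuous in $\sigma$.
For each $\gamma$, Fatou's theorem says that $\gamma_t\notin Z$ for almost every
$t$. So $Z$ is null, by \eqref{null}.

A pointwise limit and an $L^2$ limit of the same sequence agree almost
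everywhere. This gives first $D^\gamma(1/k)=f_{1/k}(\gamma)$ for all $k\in\N$, and
then $D^\gamma(0)=f(\gamma)$, for almost every $\gamma$. Since
$D^\gamma(it)=D^{\gamma_t}(0)$, a second use of \eqref{null} ends the proof.
\end{proof}

\subsection{The main theorem}

We can now prove \cite[Theorem 4.4]{ACS}.

\begin{theorem}\label{main}
Let $\varphi\in L^2(0,1)$, with Dirichlet series $D$ and Bohr lift $f$. These three
conditions are equivalent.
\begin{itemize}
\item[$i)$] $\{\varphi_n\}_n$ is a Riesz sequence.
\item[$ii)$] $f\in H^\infty(\T^\infty)$ and, for some $\varepsilon>0$, we have
$|f|\ge\varepsilon$ almost everywhere on $\T^\infty$.
\item[$iii)$] $D\in\Ha^\infty$ and, for some $\varepsilon>0$, we have
$|D^\gamma(it)|\ge\varepsilon$ for almost every $(\gamma,t)\in\Xi\times\R$.
\end{itemize}
When they hold, the same numbers $\varepsilon$ work in $ii)$ and $iii)$, and all
finite sequences $(b_n)$ satisfy
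\[
\varepsilon\Big(\sum|b_n|^2\Big)^{1/2}\le\Big\|\sum b_n\varphi_n\Big\|_{L^2}
\le\|D\|_{\Ha^\infty}\Big(\sum|b_n|^2\Big)^{1/2}.
\]
The optimal constants are $\operatorname{ess\,inf}|f|$ and $\|D\|_{\Ha^\infty}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{bounds}, \eqref{rieszineq} holds exactly when $A\le|f|\le B$ almost
everywhere. So $i)$ and $ii)$ are equivalent. Since
$\|f\|_\infty=\|D\|_{\Ha^\infty}$ by Proposition~\ref{norms}, we also get the
displayed inequalities and the optimal constants.

The same equality shows that $f\in H^\infty(\T^\infty)$ if and only if
$D\in\Ha^\infty$. In that case, by Lemma~\ref{boundary}, the lower bound in $iii)$
means that $|f(\gamma_t)|\ge\varepsilon$ for almost every $(\gamma,t)$. By
\eqref{null} with $Z=\{|f|<\varepsilon\}$, this is the lower bound in $ii)$.
\end{proof}

The same argument with $A=B=1$ and $Z=\{|f|\ne1\}$ gives
\cite[Corollary 4.5]{ACS}.

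\begin{corollary}
Orthonormality of $\{\varphi_n\}_n$ is equivalent to having $D\in\Ha^\infty$ and
$|D^\gamma(it)|=1$ almost everywhere on $\Xi\times\R$.
\end{corollary}

\section{Upper and lower frame bounds}\label{frames}

We finish with \cite[Theorem 3.4]{ACS}. Its original proof applies the closed
range theorem to an unbounded multiplication operator. Here we use \eqref{key}
and finite triangular matrices, the same matrices that serve to prove
minimality of dilation systems (see \cite[Section 1.7]{Nik}).

\begin{definition}
Consider the inequalities
\[
A\|g\|^2\le\sum_n|\langle g,\varphi_n\rangle|^2\le B\|g\|^2
\qquad\text{for all }g\in L^2(0,1).
\]
The system $\{\varphi_n\}_n$ satisfies the \textbf{lower frame bound} if the first
holds for some $A>0$. It is a \textbf{Bessel sequence} if the second holds for
some $B>0$.
\end{definition}

Let $\Ha^2$ be the Hilbert space of Dirichlet series with square summable
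coefficients, and let $*$ be the formal product of Dirichlet series. We write
$\mathcal M$ for the set of series $E$ with $E*\Ha^2\subset\Ha^2$. Such a series
lies in $\Ha^2$, and it acts boundedly on $\Ha^2$ by the closed graph theorem.
The formal inverse $1/D$ exists precisely when $a_1\ne0$.

\begin{theorem}
Let $\varphi\in L^2(0,1)$, with Dirichlet series $D$.
\begin{itemize}
\item[$a)$] $\{\varphi_n\}_n$ is a Bessel sequence exactly when $D\in\mathcal M$, and
exactly when $D\in\Ha^\infty$.
\item[$b)$] $\{\varphi_n\}_n$ satisfies the lower frame bound exactly when $1/D$
exists and belongs to $\mathcal M$.
\end{itemize}
\end{theorem}

\begin{proof}
$a)$ By duality, the Bessel property is equivalent to the second inequality in
\eqref{rieszineq} for some $B$. By Lemma~\ref{bounds} and
Proposition~\ref{norms}, this means that $f$ is bounded, or that
$D\in\Ha^\infty$. The same inequality can be written as $\|D*E\|\le B\|E\|$ for
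finite series $E$, so it holds if $D\in\mathcal M$. Conversely, it passes from
finite series to all $E\in\Ha^2$, because the first $N$ coefficients of $D*E$
depend only on the first $N$ coefficients of $E$.

$b)$ Assume the lower frame bound. The matrix
$T_N=(\langle\varphi_n,e_m\rangle)_{m,n\le N}$ sends the first $N$ coefficients of
any formal series $E$ to those of $D*E$. A function $g=\sum_{m\le N}x_me_m$ is
orthogonal to $\varphi_n$ for $n>N$, so for it the bound reads
$A\|x\|^2\le\|T_N^*x\|^2$. As $T_N$ is square, it is invertible and
$\|T_N^{-1}\|\le A^{-1/2}$. The case $N=1$ gives $a_1\ne0$. For $E\in\Ha^2$, the first
$N$ coefficients of $(1/D)*E$ therefore have $\ell^2$ norm at most
$A^{-1/2}\|E\|$. This holds for every $N$, so $1/D\in\mathcal M$.

Now assume that $1/D\in\mathcal M$. Its Bohr lift $h$ is bounded, by the proof of
$a)$. Multiplication by $h$ corresponds to multiplication by $1/D$ on
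polynomials, and hence on $H^2(\T^\infty)$ by continuity. In particular $hf=1$.
Apply \eqref{key} to $h$, with $\sigma=1/k$ and $N\ge k$ so large that
$\|K_N\|_1\le2$. After passing to a subsequence, this gives uniformly bounded
polynomials $h_k$ that tend to $h$ in $L^2$ and almost everywhere. By dominated
convergence, $fh_k\to1$ in $L^2$.

Take $g\in L^2(0,1)$ and let $C=(\sum_n|\langle g,\varphi_n\rangle|^2)^{1/2}$, which
we may assume finite. For every polynomial $P$, \eqref{transfer} and the
Cauchy--Schwarz inequality give
\[
|\langle Ug,P\rangle|=\lim_k|\langle Ug,fh_kP\rangle|
\le C\lim_k\|h_kP\|_2\le C\|h\|_\infty\|P\|_2 .
\]
Hence $\|g\|\le C\|h\|_\infty$, which is the lower frame bound with
$A=\|h\|_\infty^{-2}$.
\end{proof}

\end{document}
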